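\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def \R{{\mathbb R}}
\def \C{{\mathbb C}}
\def \g{{\mathfrak g}}
\def \h{{\mathfrak h}}
\def \n{{\mathfrak n}}
\def \p{{\mathfrak p}}
\def \s{{\mathfrak s}}
\def \fb{{\mathfrak b}}
\def \fk{{\mathfrak k}}
\def \fl{{\mathfrak l}}
\def \ft{{\mathfrak t}}
\def \fu{{\mathfrak u}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\LARGE \bf
Maximal rank indefinite subalgebras\\
\vspace{3pt}
of Kac-Moody algebras.
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\begin{center}
\parbox{10cm}{\scriptsize
{\it Abstract.} Tumarkin listed the regular hyperbolic subalgebras of
maximal rank in hyperbolic Kac-Moody algebras. We prove that regularity is
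automatic, so his list contains all hyperbolic subalgebras of maximal rank.
More generally, in an arbitrary Kac-Moody algebra, symmetrizable or not, every
Kac-Moody subalgebra of indefinite type acts integrably. Its rank is at most
that of the ambient algebra, and in case of equality it is conjugate to a
subalgebra generated by real root vectors.}
\end{center}

\vspace{10pt}

\section*{Introduction}

Let $A$ be a generalized Cartan matrix of size $n$. Denote by $\g(A)$ the
complex Kac-Moody algebra defined in~\cite{Kac}, and by $\g'(A)$ its derived
algebra. We call $n$ the {\it rank} of both algebras. They coincide if
$\det A\ne 0$, in particular for hyperbolic $A$. We say that a matrix is of
{\it indefinite type} if all its indecomposable components are.
A subalgebra of $\g(A)$ is {\it regular} if a Cartan subalgebra of $\g(A)$
normalizes it.

Regular subalgebras were introduced by Dynkin~\cite{Dyn}.
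For hyperbolic $A$, Tumarkin~\cite{T} found the regular hyperbolic
subalgebras of rank $n$, and Felikson and Tumarkin~\cite{FT} treated the
smaller ranks. For symmetrizable $A$, regular subalgebras are studied through
{\it $\pi$-systems}. These are collections of distinct real roots
$\beta_1,\dots,\beta_m$ such that
$$
\beta_i-\beta_j\ \mbox{ is not a root for }\ i\ne j. \leqno{(*)}
$$
The matrix with entries $b_{ij}=\beta_j(\beta_i^\vee)$ is the {\it type} of
the $\pi$-system. See~\cite{Mo,Na,FN} and, more recently,
\cite{CRRRV,HKV,RRV}.

In all these works the subalgebra is generated by root vectors by assumption.
For semisimple subalgebras of maximal rank in a finite-dimensional semisimple
algebra this is no restriction, since embeddings preserve nilpotent and
semisimple elements. That argument fails in infinite dimension. For example, a
non-isotropic imaginary root of a hyperbolic algebra gives a subalgebra
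$\mathfrak{sl}_2$ whose root vectors are not locally nilpotent on $\g(A)$.

In this paper we remove the assumption of regularity. We also need neither
hyperbolicity nor symmetrizability. The main result is as follows.

\medskip
\noindent
{\it Let $A$ be any generalized Cartan matrix of size $n$, let $B$ be one of
indefinite type and size $m$, and let $\phi:\g'(B)\to\g(A)$ be any injective
homomorphism of Lie algebras. Then $m\le n$. If $m=n$, then $\phi$ is conjugate
to an embedding given by a $\pi$-system of type $B$.}
\medskip

Thus the list in~\cite{T} is the list of all hyperbolic subalgebras of maximal
rank. It also follows that every nonzero endomorphism of a simple Kac-Moody
algebra of indefinite type is an automorphism.

The main step is to show that an element which is locally finite on the
subalgebra is locally finite on $\g(A)$. The closest earlier results concern
symmetrizable $A$. Peterson and Kac~\cite{PK} proved conjugacy theorems for
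elements and subalgebras already known to be locally finite on $\g(A)$.
Marquis~\cite{Ma} determined when two root vectors commute, and applied this to
graded subalgebras. Our elements are not homogeneous, and $\g(A)$ need not have
an invariant form.

In Section~\ref{unitary} we obtain the positivity properties that replace the
invariant form. In Section~\ref{leading} we choose a leading term of an element
and bound its centralizer. In Section~\ref{any} (Th.~\ref{rigid}
and~\ref{integr}) we prove that subalgebras of indefinite type act integrably.
Subalgebras of maximal rank are described in Section~\ref{class}
(Th.~\ref{max}).

\section{Unitary modules}\label{unitary}

Fix an arbitrary generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$ and put
$\g=\g(A)=\n_-\oplus\h\oplus\n_+$, $\fb_\pm=\h+\n_\pm$. The symbols $e_i$,
$f_i$, $\alpha_i$, $\alpha_i^\vee$, $\Delta$, $\Delta_+$, $W$, $\h_\R$ have the
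same meaning as in~\cite{Kac}, so $a_{ij}=\alpha_j(\alpha_i^\vee)$. The span of
the simple coroots is $\h'$, and $\Lambda_i\in\h_\R^*$ are fundamental weights.
For $x\in\g$, let $\Delta(x)$ be the set of roots $\alpha$ for which the
component $x_\alpha\in\g_\alpha$ is nonzero. The {\it support} of a combination
of simple roots or coroots is the set of indices occurring in it. Roots have
connected support.

For $J\subset I$, let $\Delta_J$ be the set of roots supported in $J$, let $W_J$
be its Weyl group, and let $J^\perp=\{i\mid a_{ij}=0\mbox{ for all }j\in J\}$.
Put
$$
\fl_J=\h\oplus\bigoplus_{\alpha\in\Delta_J}\g_\alpha,\qquad
\p_J=\fl_J+\n_-,\qquad
\fu_J=\bigoplus_{\alpha\in\Delta_+\setminus\Delta_J}\g_\alpha .
$$
Then $\g=\p_J\oplus\fu_J$. Let $G_J$ be the group generated by $\exp\ad\h$ and
the groups $\exp\ad\g_\alpha$ for real $\alpha\in\Delta_J$. Conjugacy always
refers to $G=G_I$. We use the Bruhat and Birkhoff decompositions
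$G=\bigcup_w B_+\tilde wB_+=\bigcup_w B_-\tilde wB_+$ (see~\cite[Ch.~7]{Mb}).
Here $B_\pm$ is generated by $\exp\ad\h$ and the positive (negative) real root
groups, and $\tilde w$ is a lift of $w\in W$ composed of the elements
$\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)$.

We need two standard facts.

\begin{itemize}
\item[(F1)] If all components of $J$ are of finite type, then only finitely many
roots have prescribed coefficients outside $J$.

\item[(F2)] Let $L\subset I$ be connected and not of finite type. If $\gamma$ is
a nonnegative combination of simple roots and $\gamma(\alpha_j^\vee)=0$ for all
$j\in L$, then $\supp\gamma\subset L\cup L^\perp$. The same holds with roots and
coroots interchanged.
\end{itemize}

\noindent
The first holds because $\fu_J$ is generated by a finite-dimensional
$\fl_J$-module. For the second, the part of $\gamma$ supported in $L$ is
nonnegative on all $\alpha_j^\vee$, $j\in L$. By~\cite[Th.~4.3]{Kac} it vanishes
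on them, and then so does the remaining part.

Let $x\mapsto x^*$ be the antilinear anti-involution of $\g$ which fixes $\h_\R$
and exchanges $e_i$ with $f_i$. It commutes with the lifts $\tilde w$. Put
$$z(x)=[x^*,x].$$
A module is {\it unitary} if it has a positive definite Hermitian form for which
$x^*$ is adjoint to $x$. In a unitary module
\begin{equation}\label{basic}
\|xu\|^2=\|x^*u\|^2+\langle z(x)u,u\rangle .
\end{equation}

The next lemma is deduced from the symmetric case by passing to a simply-laced
cover of the diagram, a known device (cf.~\cite{HKL}). Positivity of
contravariant forms for non-symmetrizable matrices also appears in~\cite{GR}, and
we claim no novelty for part {\sc (i)}.

\begin{lemma}\label{pos}
{\sc (i)} The irreducible module $V_i$ with lowest weight $-\Lambda_i$ is unitary.

{\sc (ii)} To each root $\beta$ one can attach a finite set $\Theta(\beta)$ of
integer combinations of simple coroots, all with the same sign and support as
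$\beta$, so that $\Theta(w\beta)=w\Theta(\beta)$ for $w\in W$ and the following
holds. For every nonzero $y\in\g_\beta$, the element $[y,y^*]$ is a nonzero
nonnegative combination of elements of $\Theta(\beta)$.
\end{lemma}

\begin{proof}
We may assume $A$ indecomposable. There is a tree $T$ with vertices coloured by
$I$ in which a vertex of colour $j$ has exactly $-a_{ij}$ neighbours of each
colour $i\ne j$, and none of colour $j$. It is built outwards from one vertex,
using that $a_{ij}\ne0$ implies $a_{ji}\ne 0$. The group $\Gamma$ of its
colour-preserving automorphisms is transitive on the vertices of each colour.

Let $\g'(T)$ be the union of the derived simply-laced Kac-Moody algebras of the
finite subtrees. For a vertex $t$, let $V_t$ be the union of their irreducible
modules with lowest weight $-\Lambda_t$, and let $o_t$ be a lowest vector.
By~\cite[Th.~11.7]{Kac}, $V_t$ is unitary, and the standard Hermitian form is
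positive definite on the root spaces of $\g'(T)$. We take $\|o_t\|=1$.

Each vector of $V_t$ is killed by all but finitely many of the generators
$e_s,f_s$, $s\in T$. So we may let $e_i$, $f_i$, $\alpha_i^\vee$ act as the sums
of $e_s$, $f_s$, $\alpha_s^\vee$ over the vertices of colour $i$. By the choice
of $T$ these operators satisfy the Chevalley relations for $A$. Let $\pi$ be the
map of root lattices sending $\alpha_s$ to $\alpha_i$, where $i$ is the colour of
$s$. If $t$ has colour $j$, let $\h$ act on the weight space $-\Lambda_t+b$ by
$-\Lambda_j+\pi(b)$. Then $V_t$ is a unitary module over the algebra
$\tilde\g(A)$ of~\cite[\S1.2]{Kac}. The submodule generated by $o_t$ is a unitary
lowest weight module, so it is irreducible. Hence it is $V_j$. This proves
{\sc (i)}.

Identify $\alpha_i^\vee$ with the formal sum of all $\alpha_s$ of colour $i$.
This identifies the coroot lattice of $\g$ with the group of $\Gamma$-invariant
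formal integer sums. Let the simple reflection $s_i$ act on formal sums as the
product of the reflections in all vertices of colour $i$. By the choice of $T$,
both $\pi$ and this identification commute with $s_i$. The roots $b$ of $\g'(T)$
with $\pi(b)=\beta$ form finitely many $\Gamma$-orbits, and each vertex lies in
the support of finitely many of them. Let $\Theta(\beta)$ consist of the sums
$\sum_{b\in\mathcal O}b$ over these orbits $\mathcal O$. The claims on signs,
supports and the action of $W$ follow.

Now let $\beta>0$ and $0\ne y\in\g_\beta$. Write $y$ as a Lie polynomial in the
$e_i$ and substitute the sums. We see that $y$ acts on every $V_t$ as a sum
$\sum_{\pi(b)=\beta}y_b$ of root vectors of $\g'(T)$, where $\|y_b\|$ is constant
on $\Gamma$-orbits. If $t$ has colour $j$, then
$$
\Lambda_j([y,y^*])=\|yo_t\|^2=\sum_b\|y_b\|^2\,k_t(b),
$$
where $k_t(b)$ is the coefficient of $\alpha_t$ in $b$. So
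$[y,y^*]=\sum_b\|y_b\|^2\,b$, a nonnegative combination of elements of
$\Theta(\beta)$. If all $y_b$ vanished, $y$ would annihilate every $V_j$. This is
impossible, since the ideal generated by $y$ contains some $e_j$
by~\cite[Lemma~1.5]{Kac}. For $\beta<0$ replace $y$ by $y^*$.
\end{proof}

The $\h$-component of $-z(y)$ is $\sum_\beta[y_\beta,y_\beta^*]$. Hence

\begin{itemize}
\item[(P)] for $y\in\n_+$, the $\h$-component of $-z(y)$ is a nonnegative
combination of simple coroots. Its support is the union of the supports of the
roots in $\Delta(y)$.
\end{itemize}

For $J\subset I$, let $o_J$ be a unit lowest vector of
$\bigotimes_{i\notin J}V_i$. For $y\in\fu_J$ put $\|y\|_J=\|yo_J\|$. Then
$\|y\|_J^2$ is the value of $\sum_{i\notin J}\Lambda_i$ on the $\h$-component of
$-z(y)$, so it is positive for $y\ne 0$. The algebra $\fl_J$ acts on $o_J$ by a
character which is real on $\h_\R$. Therefore {\it the norm $\|\cdot\|_J$ makes
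$\fu_J$ a unitary $\fl_J$-module.}

\section{Leading terms}\label{leading}

Throughout this section, $x\in\g$ is an element which is not conjugate to an
element of $\fb_-$. We first choose a grading adapted to $x$. The idea is that of
Kempf's optimal one-parameter subgroups~\cite{Ke} and of the depth of Moy and
Prasad~\cite{MP}.

\begin{lemma}\label{opt}
After replacing $x$ by a conjugate, one can find a connected set $K\subset I$ not
of finite type, a possibly empty subset $M\subset K$ with components of finite
type, a dominant $\xi\in\h_\R$, and a nonnegative real combination $\mu$ of simple
roots with support $K$, such that the following holds. Here degree means
eigenvalue of $\ad\xi$.
\begin{itemize}
\item[{\sc (i)}] $\alpha_i(\xi)=0$ if and only if $i\in M\cup K^\perp$.

\item[{\sc (ii)}] $x\in\p_{K\cup K^\perp}$, and $x$ is the sum of an element
$\bar x\in\fl_K$ of degree $1$ and terms of smaller degree.

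\item[{\sc (iii)}] $\mu(\alpha_i^\vee)\le 0$ for all $i$. The set
$D=\{i\mid\mu(\alpha_i^\vee)=0\}$ equals $M\cup K^\perp$ if $K$ is indefinite, and
$K\cup K^\perp$ if $K$ is affine.

\item[{\sc (iv)}] For every $g\in G_M$, the vector $\mu$ is a nonnegative
combination of elements of $\Delta(g\bar x)$. In particular, $\bar x\ne 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a minimal $J$ such that a conjugate of $x$ lies in $\p_J$, and assume
$x\in\p_J$. Then $J\ne\emptyset$. Let $K$ be a connected component of $J$, so
$J\subset K\cup K^\perp$. By minimality, for all $g\in G_K$ and $i\in K$ the set
$\Delta(gx)\cap\Delta_K$ contains a positive root involving $\alpha_i$. In
particular $K$ is not of finite type, since otherwise $G_K$ would move the
$\fl_K$-component of $x$ into $\fb_-$.

For the moment regard $\xi\in\h_\R$ modulo the common kernel of the $\alpha_i$,
$i\in K$. On the Tits cone of $W_K$ consider the $W_K$-invariant function
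$$
\varphi(\xi)=\sum_\beta e^{-\beta(\xi)}\in(0,\infty],
$$
where $\beta$ runs over the positive imaginary roots of $\Delta_K$. Let $\xi$ be
dominant and put $M=\{i\in K\mid\alpha_i(\xi)=0\}$. If $W_M$ is infinite, then
infinitely many $\beta$ vanish on $\xi$, so $\varphi(\xi)=\infty$. If $W_M$ is
finite, then $\xi$ is an interior point of the Tits
cone~\cite[Prop.~3.12]{Kac}. Every $\beta$ is nonnegative on this cone, so near
$\xi$ it is bounded below by a fixed positive multiple of its height. Thus near
$\xi$ the series converges and can be differentiated termwise.

Call a pair $(g,\xi)$, with $g\in G_K$ and $\xi$ in the Tits cone,
{\it admissible} if $\alpha(\xi)\le 1$ for all $\alpha\in\Delta(gx)\cap\Delta_K$.
The infimum of $\varphi(\xi)$ over admissible pairs is finite, as small strictly
dominant $\xi$ show. We claim that it is attained.

Take a minimizing sequence $(g_k,\xi_k)$. Using $W_K$, make the $\xi_k$ dominant.
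By the first paragraph $0\le\alpha_i(\xi_k)\le1$ for $i\in K$, so we may assume
$\xi_k\to\xi$. By Fatou's lemma, $\varphi(\xi)$ does not exceed the infimum.
The values of the positive roots of $\Delta_K$ at $\xi$ have no finite
accumulation point, so they avoid some interval $(1,1+\varepsilon]$. For large $k$
we have $\alpha_i(\xi)\le(1+\varepsilon)\alpha_i(\xi_k)$ for all $i\in K$. Then
$(g_k,\xi)$ is admissible, which proves the claim.

Replace $x$ by $g_kx$. The group $W_M$ is finite because $\varphi(\xi)<\infty$.
Choose the representative of $\xi$ so that $\alpha_i(\xi)=0$ for $i\in K^\perp$
and $\alpha_i(\xi)=1$ for $i\notin K\cup K^\perp$. This gives {\sc (i)} and
{\sc (ii)}. Put
$$\mu=-d\varphi_\xi=\sum_\beta e^{-\beta(\xi)}\beta .$$
By~\cite[Th.~5.6]{Kac}, some $\beta$ has support $K$. If $K$ is affine, all
$\beta$ vanish on the $\alpha_i^\vee$, $i\in K$. If $K$ is indefinite, some
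$\beta$ is negative on all of them. Pairing $\beta$ with $s_i\beta$, we get for
$i\in K$
$$
2\mu(\alpha_i^\vee)=\sum_\beta e^{-\beta(\xi)}\,\beta(\alpha_i^\vee)
\bigl(1-e^{\beta(\alpha_i^\vee)\alpha_i(\xi)}\bigr).
$$
Every term is nonpositive, and {\sc (iii)} follows for $i\in K$. For $i\notin K$
it follows from $\supp\mu=K$.

Finally, let $g\in G_M$. It preserves degrees. Suppose that $\eta\in\h_\R$
satisfies $\alpha(\eta)\le0$ for all $\alpha\in\Delta(g\bar x)$. Then
$(g,\xi+t\eta)$ is admissible for small $t>0$, so $\mu(\eta)\le0$ by minimality.
Now {\sc (iv)} is Farkas' lemma.
\end{proof}

Keep this notation, and write $\|\cdot\|$ for the norm $\|\cdot\|_M$ on $\fu_M$.
Divide the roots of $\fu_M$ into classes according to their degree and their
coefficients outside $K$. The sum of the root spaces in one class will be called a
{\it block}. Blocks are $\fl_M$-modules, and they are finite-dimensional by (F1).
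The element $\bar x$ lies in a block, and $\fu_D$ is a sum of blocks. If $y$ lies
in a block, then $z(y)$ is a self-adjoint element of the finite-dimensional
reductive algebra $\fl_M$.

Let $U\subset G_M$ be the compact group with Lie algebra
$\{a\in[\fl_M,\fl_M]\mid a^*=-a\}$. It commutes with $*$, preserves the norm, and
moves any self-adjoint element of $\fl_M$ into $\h_\R$. Let
$\mathcal C\subset\fl_M$ be the closed convex cone generated by the elements
$z(y)$ with $y$ in a block. It is $U$-invariant. Let $\ell$ be the character by
which $\fl_M$ acts on $o_M$, so that $\ell(z(y))=\|y\|^2$.

The function $\ell$ is positive on $\mathcal C\setminus\{0\}$. Indeed, it suffices
to consider $\zeta\in\mathcal C\cap\h_\R$. By (P), all $W_M$-images of $-\zeta$
are nonnegative combinations of simple coroots, so $\ell(\zeta)\ge 0$. If
$\ell(\zeta)=0$, they are supported in $M$. Their sum is then zero, and so
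$\zeta=0$. Hence
$$\mathcal C_1=\{\zeta\in\mathcal C\mid\ell(\zeta)=1\}$$
is a compact convex set.

For symmetrizable $A$ the map $z$ is a moment map, and the Kempf--Ness
theorem~\cite{KN} applies to it. In general we use a fixed point instead. The
equation is modelled on the perturbed equation of Uhlenbeck and Yau~\cite{UY}. We
need one fact from linear algebra.

\begin{itemize}
\item[(F3)] Let $Z_p\to Z$ be self-adjoint operators on a finite-dimensional
Hermitian space, $p\to\infty$. Suppose that $y$ has a nonzero component with
$Z$-eigenvalue $c$. Then any limit point of $e^{pZ_p}y/\|e^{pZ_p}y\|$ has only
components with $Z$-eigenvalues $\ge c$.
\end{itemize}

\noindent
Indeed, for small $\varepsilon>0$ the spectral projections of $Z_p$ for the
interval $(c-\varepsilon,\infty)$ converge to that of $Z$, and the other
eigenvalues of $Z_p$ are eventually smaller than $c-2\varepsilon$.

\begin{lemma}\label{fix}
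After conjugating $x$ by an element of $U$, there are $\zeta_p\in\mathcal C_1$,
with $p$ running over an infinite set of positive integers, such that
$$
\zeta_p\to\lambda\in\h_\R,\qquad
\frac{e^{p\ad\zeta_p}\bar x}{\|e^{p\ad\zeta_p}\bar x\|}\to v,\qquad z(v)=\lambda .
$$
For some $w\in W_K$ the element $w\lambda$ is dominant and $\tilde wv\in\n_+$.
If $K$ is indefinite, then $\alpha(\lambda)>0$ for all $\alpha\in\Delta(v)$.
\end{lemma}

\begin{proof}
By Brouwer's theorem, the continuous map
$$
\mathcal C_1\to\mathcal C_1,\qquad
\zeta\mapsto z(e^{p\ad\zeta}\bar x)\big/\|e^{p\ad\zeta}\bar x\|^2
$$
has a fixed point $\zeta_p$. Passing to a subsequence, we get limits $\lambda$ and
$v$ with $z(v)=\lambda$. Conjugation by $U$ preserves the conclusions of
Lemma~\ref{opt}, so we may assume $\lambda\in\h_\R$.

By (P), $-\lambda$ is a nonnegative combination of simple coroots whose support
lies in $K$ but not in $M$. So $\mu(\lambda)\ge0$, with strict inequality for
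indefinite $K$. By Lemma~\ref{opt}{\sc (iv)}, the same inequality holds for some
root in $\Delta(\bar x)$. By (F3), it holds for all roots in $\Delta(v)$.

By Lemma~\ref{pos}, $-\lambda=\sum c_j\theta_j$ is a finite sum with $c_j>0$ and
$\theta_j\in\bigcup_{\alpha\in\Delta(v)}\Theta(\alpha)$. Consider those
$w\in W_K$ for which $w\Delta(v)\subset\Delta_+$. For them the $w\theta_j$ have
positive integer heights. So we can choose such a $w$ for which $-w\lambda$ has
least height. Suppose that $\alpha_i(w\lambda)<0$. Then $i\in K$, and
$\alpha_i\notin w\Delta(v)$ by the previous paragraph. Hence
$s_iw\Delta(v)\subset\Delta_+$, while $-s_iw\lambda$ has smaller height. This
contradiction shows that $w\lambda$ is dominant.
\end{proof}

\begin{lemma}\label{cent}
The centralizer of $\bar x$ in $\fu_D$ is finite-dimensional.
\end{lemma}

\begin{proof}
Suppose not. Then there are nonzero $y_1,y_2,\ldots\in\fu_D$ which commute with
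$\bar x$ and lie in distinct blocks. The least height of a root in the block of
$y_k$ tends to infinity. Hence any fixed element of $W$ takes all roots of this
block to positive roots of large height, once $k$ is large.

Take $\zeta_p,\lambda,v,w$ from Lemma~\ref{fix}, and put
$$N=\supp w\lambda\subset K,\qquad J_0=\{i\in I\mid\alpha_i(w\lambda)=0\}.$$
By (P), $N$ is the union of the supports of the roots of $\tilde wv$. In
particular $\tilde wv\in\fl_N$.

\smallskip
{\it Step 1: $[\lambda,y_k]=0$ for large $k$.}

Since $w\lambda$ is dominant, $\ad\lambda$ has nonnegative eigenvalues on the
block of $y_k$ for large $k$. Let $y$ be a limit point of
$e^{p\ad\zeta_p}y_k/\|e^{p\ad\zeta_p}y_k\|$ as $p\to\infty$. It lies in the same
block, and $[v,y]=0$. By (F3), it suffices to show that $[\lambda,y]=0$.

Write $y=y'+y''$, where $\tilde wy'\in\fu_N$ and $\tilde wy''\in\fl_N$. Both
summands lie in the block of $y_k$ and commute with $v$. Apply~(\ref{basic}) to
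the element $\tilde wv$ and the vector $\tilde wy'$ of the unitary $\fl_N$-module
$\fu_N$. We get $\langle[w\lambda,\tilde wy'],\tilde wy'\rangle_N\le0$. Since
$w\lambda$ is dominant, $[\lambda,y']=0$.

It remains to show that $y''=0$ for large $k$. If $K$ is affine this is clear,
since $\fu_D$ has no roots in $\Delta_K$. Let $K$ be indefinite. Then all
components of $N\cap J_0$ are of finite type. Indeed, any other component $L$
would satisfy $N\subset L\cup L^\perp$ by (F2). Some root of $\tilde wv$ would
then lie in $\Delta_L$ and vanish on $w\lambda$, contrary to Lemma~\ref{fix}. By
(F1), only finitely many positive roots of $\Delta_N$ take a value below a given
bound at $w\lambda$.

Put $o=o_M$. Then $vy''o=y''vo$, and $(y'')^*vo=0$ for large $k$ by comparing
heights. Suppose that $y''\ne0$. Using~(\ref{basic}) twice, and $\lambda o=o$, we
obtain
$$
\min_{\beta\in\Delta(y'')}\beta(\lambda)\cdot\|y''\|^2
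\le\|vy''o\|^2=\|y''vo\|^2=\langle z(y'')vo,vo\rangle\le c\,\|y''\|^2 .
$$
Here $c=\max_{\zeta\in\mathcal C_1}\langle\zeta vo,vo\rangle$ does not depend on
$k$. By the previous paragraph this is impossible for large $k$.

\smallskip
If $K$ is affine, the proof is already finished. Indeed, by~\cite[Th.~4.3]{Kac}
the dominant element $w\lambda$ vanishes on all $\alpha_i$, $i\in K$, and has
support $K$. So $w\lambda=\lambda$ and $J_0=D$, and $\ad\lambda$ is injective on
$\fu_D$. From now on $K$ is indefinite. Then $K\not\subset J_0$, since the roots
of $\tilde wv$ are positive at $w\lambda$.

\smallskip
{\it Step 2: reduction of the support of $y_k$.}

The self-adjoint element $z(y_k)\in\fl_M$ commutes with $\lambda$. Choose
$u_k\in U$ which fixes $\lambda$ and moves $z(y_k)$ into $\h$. Replace $y_k$ by
$u_ky_k$ and put $x_k=u_k\bar x$. Now
$$[x_k,y_k]=0,\qquad z(y_k)\in\h,\qquad y_k\in\fu_D,\qquad
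\tilde wy_k\in\fl_{J_0}.$$
Passing to a subsequence, assume that $S=\Delta(x_k)$ does not depend on $k$.

Choose a minimal $J\subset J_0$ such that, for some $w_1\in W$, we have
$\tilde w_1y_k\in\fl_J$ for infinitely many $k$. Keep only these $k$. Let $\gamma$
be the sum of the roots in $w_1S\cap(\Delta_+\setminus\Delta_J)$. The group $W_J$
preserves $\Delta_+\setminus\Delta_J$, so we may multiply $w_1$ on the left by an
element of $W_J$ to minimize the height of $\gamma$. Then
$\gamma(\alpha_j^\vee)\le0$ for $j\in J$.

Let $k$ be large, put $y=\tilde w_1y_k\in\fl_J\cap\n_+$, and let $x'$ be the
$\fu_J$-component of $\tilde w_1x_k$. Then $[y,x']=0$. Also $[y^*,x']=0$, because
this element lies in $\fu_J$ and all its weights have negative height. Thus
$[z(y),x']=0$. As $z(y)\in\h$, we get $\gamma(z(y))=0$. By (P), all roots of $y$
are supported in $\{j\in J\mid\gamma(\alpha_j^\vee)=0\}$. By the minimality of
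$J$, we conclude that $\gamma(\alpha_j^\vee)=0$ for all $j\in J$.

\smallskip
{\it Step 3: the contradiction.}

Let $L$ be a component of $J$ not of finite type. By (F2), $\gamma$ is supported
in $L\cup L^\perp$. So is every positive root in $w_1S$. By
Lemma~\ref{opt}{\sc (iv)}, the coefficients of $w_1\mu$ outside $L\cup L^\perp$
are nonpositive.

On the other hand, $-\mu$ is dominant. Along a reduced expression of $w_1$, each
reflection therefore adds a nonnegative multiple of a simple root, and the
multiple is zero unless this root is in the current support or adjacent to it.
So $w_1\mu$ is nonnegative, and its support is connected and contains $K$. This
support lies in $L$ or in $L^\perp$. Since $K\not\subset J_0$, it lies in
$L^\perp$.

For large $k$, every root of $\tilde w_1y_k$ is supported in such a component
$L$. By (P), $w_1\mu$ vanishes on $z(\tilde w_1y_k)$, that is, $\mu(z(y_k))=0$.
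But $0\ne y_k\in\fu_D$, so (P) and Lemma~\ref{opt}{\sc (iii)} give
$\mu(z(y_k))>0$.
\end{proof}

\section{Subalgebras of arbitrary rank}\label{any}

For $w\in W$ put $\n_w=\n_-\cap\tilde w\n_+$. The subalgebra $\h+\n_w$ is spanned
by $\h$ and finitely many real root vectors. By the Poincar\'e--Birkhoff--Witt
theorem, a finite-dimensional Lie algebra acts locally finitely as soon as the
elements of one basis do. So $\h+\n_w$ and its conjugates act locally finitely on
every integrable $\g$-module, including $\g$.

\begin{theorem}\label{rigid}
Let $A$ be any generalized Cartan matrix, and let $\s\subset\g(A)$ be a subalgebra
having no proper subalgebra of finite codimension. Suppose that $x\in\s$ and that
$\ad x$ is locally finite on $\s$. Then $x$ is conjugate to an element of
$\h+\n_w$ for some $w\in W$.
\end{theorem}

\begin{proof}
Suppose that $x$ is not conjugate into $\fb_-$. Conjugate $x$ and $\s$ as in
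Section~\ref{leading}. The map $\ad\bar x$ raises the degree by $1$ and preserves
the coefficients outside $K$. So only finitely many blocks are sent to a given one
by its powers. By Lemma~\ref{cent}, the elements of $\fu_D$ killed by a power of
$\ad\bar x$ form a finite-dimensional space $Y$.

For $y\in\g\setminus\p_D$, let $\bar y$ be the part of highest degree of the
$\fu_D$-component of $y$. If $[\bar x,\bar y]\ne0$, then
$$\overline{[x,y]}=[\bar x,\bar y].$$
Indeed, for indefinite $K$ the degrees occurring in $\p_D$ are nonpositive, and
for affine $K$ we have $[x,\p_D]\subset\p_D$. Hence $\bar y\in Y$ for all
$y\in\s\setminus\p_D$, since otherwise the elements $(\ad x)^ky$ would be linearly
independent. It follows that $\s\cap\p_D$ has codimension at most $\dim Y$ in
$\s$. Therefore $\s\subset\p_D$.

For indefinite $K$ this contradicts $\bar x\ne0$. Let $K$ be affine. The centre of
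$\fl_K$ and the root spaces of $\p_D$ with roots outside $\Delta_K$ span an ideal
of $\p_D$. The quotient is an affine Kac-Moody algebra modulo its centre. Its
derived algebra is a loop algebra, possibly
twisted~\cite[Th.~7.4 and~8.3]{Kac}, and evaluation maps to finite-dimensional Lie
algebras separate its elements. The algebra $\s$ has no nonzero
finite-dimensional quotient, and in particular it is perfect. So its image is
zero, which again contradicts $\bar x\ne0$.

Thus $x\in g\fb_-$ for some $g\in G$. Applying the Chevalley involution, we also
get $x\in g'\fb_+$. By the Birkhoff decomposition of $g^{-1}g'$, the intersection
$g\fb_-\cap g'\fb_+$ is conjugate to $\fb_-\cap\tilde w\fb_+=\h+\n_w$ for some
$w$.
\end{proof}

\begin{lemma}\label{codim}
If $B$ is of indefinite type, then $\g'(B)$ has no proper subalgebra of finite
codimension.
\end{lemma}

\begin{proof}
In this proof the notation refers to $B$. Let $\ft$ be a subalgebra of finite
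codimension $d$. We show that it contains $e_i$; the argument for $f_i$ is the
same. We may assume $B$ indecomposable.

First let $B$ have size two, and put $\fk=\g'(B)$. Then $B$ is nondegenerate and
symmetrizable, and the root multiplicities of $\fk$ are unbounded (see,
e.g.,~\cite{Ma}). Take a root $\gamma$ of multiplicity greater than $2d$. Using
the Weyl group, assume $\gamma(\alpha_i^\vee)<0$. Then
$\ad f_i:\fk_{\gamma+\alpha_i}\to\fk_\gamma$ is onto. The invariant form satisfies
$([a,b]\,|\,f_i)=([f_i,a]\,|\,b)$. So the bracket
$\fk_{\gamma+\alpha_i}\times\fk_{-\gamma}\to\C e_i$ is a pairing of rank greater
than $2d$. It does not vanish on a pair of subspaces of codimension at most $d$.
Hence $e_i\in\ft$.

Now let $B$ be arbitrary. The orbit $W\alpha_i^\vee$ has no element of greatest
height, since such an element would be positive and dominant,
contrary to~\cite[Th.~4.3]{Kac}. By the same theorem some combination of simple
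roots is negative on all simple coroots, and it is then unbounded on this orbit.
So some $\alpha_j$ is unbounded on the orbit. Thus there is a real root $\beta$
with $\beta(\alpha_i^\vee)\le-5$. The lowest root $\beta'$ of its
$\alpha_i$-string is also real. Otherwise $\beta$, lying between $\beta'$ and
$s_i\beta'$, would keep its sign under $W$.

Since $\beta'-\alpha_i$ is not a root, the $\mathfrak{sl}_2$-triples of $\alpha_i$
and $\beta'$ satisfy the Chevalley relations. By integrability they satisfy the
Serre relations. Their $2\times2$ matrix has an entry $\le-5$, so it is
indefinite. By~\cite[Th.~9.11]{Kac} they generate a quotient of an algebra $\fk$
as above. By the first case, $e_i\in\ft$.
\end{proof}

\begin{theorem}\label{integr}
Let $A$ be any generalized Cartan matrix, let $B$ be of indefinite type, and let
$\phi:\g'(B)\to\g(A)$ be a homomorphism. Denote by $E_i,F_i$ the images of the
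Chevalley generators, and put $H_i=[E_i,F_i]$. Then $E_i$ and $F_i$ are locally
nilpotent on every integrable $\g(A)$-module. After a conjugation, all $H_i$ lie
in $\h'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{codim}, Theorem~\ref{rigid} applies to the image $\s$ of $\phi$. The
elements $E_i,F_i,H_i$ are locally finite on $\s$, and hence on every integrable
module. So their span acts locally finitely. By the representation theory of
$\mathfrak{sl}_2$, the elements $E_i,F_i$ are locally nilpotent, and $H_i$ is
diagonalizable with integer eigenvalues.

Put $H=\sum t_iH_i$, where the $t_i$ are linearly independent over $\mathbb Q$.
Then $\ad H$ is diagonalizable on $\g$, and its kernel is the common kernel of the
$\ad H_i$. By Theorem~\ref{rigid} we may assume $H=h+a$ with $h\in\h$ and
$a\in\n_w$. Conjugating by root groups of $\n_w$, one height after another, we
remove the components of $a$ whose roots do not vanish on $h$. Then $[h,a]=0$. So
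$\ad a$ is both diagonalizable and locally nilpotent, and $a=0$. Now $\h$ commutes
with $H$, hence with all $H_i$. Thus $H_i\in\h\cap[\g,\g]=\h'$.
\end{proof}

\noindent
{\bf Remark.\ }
Some assumption on $B$ is necessary, as the subalgebra $\mathfrak{sl}_2$ mentioned
in the introduction shows. We make no claim about matrices $B$ with components of
finite or affine type. Lemma~\ref{codim} fails for them.

\section{Classification of maximal rank subalgebras}\label{class}

\begin{theorem}\label{max}
Let $A$ be any generalized Cartan matrix of size $n$, and let $B$ be a generalized
Cartan matrix of indefinite type and size $m$.

{\sc (i)} If $\g'(B)$ embeds in $\g(A)$, then $m\le n$.

{\sc (ii)} Let $m=n$. Then every embedding $\g'(B)\to\g(A)$ is conjugate to one
with $E_i\in\g_{\beta_i}$ and $F_i\in\g_{-\beta_i}$, where
$\beta_1,\dots,\beta_n$ is a $\pi$-system of type $B$. In particular, its image
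is regular.

{\sc (iii)} If $m=n$ and $\det B\ne0$, this gives a bijection between the
conjugacy classes of embeddings $\g(B)\to\g(A)$ and the $W$-orbits of ordered
$\pi$-systems of type $B$.
\end{theorem}

\begin{proof}
By Theorem~\ref{integr} we may assume that $H_1,\dots,H_m\in\h'$. They are
linearly independent, which proves {\sc (i)}.

Let $m=n$. Then the $H_j$ span $\h'$. Fix $i$. All roots in $\Delta(E_i)$ have the
same restriction to $\h'$, and the roots in $\Delta(F_i)$ have the opposite one.
Choose a total order on the root lattice compatible with addition. Let
$\alpha^-\le\alpha^+$ be the least and greatest elements of $\Delta(E_i)$, and
$\gamma^-\le\gamma^+$ those of $\Delta(F_i)$.

The components of $E_i$ of weights $\alpha^\pm$ are locally nilpotent on all
integrable modules, because $E_i$ is. This forces $\alpha^\pm$ to be real. Indeed,
let $0\ne y\in\g_\beta$ with $\beta$ imaginary. Using $W$ and the Chevalley
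involution, assume that $\beta>0$ and $-\beta$ is dominant. By (P), the weight of
$y^ko_\emptyset$ is positive at $z(y)$ for all $k\ge0$. So~(\ref{basic}) shows by
induction that $y^ko_\emptyset\ne0$ for all $k$.

The coroot of $\alpha^+$ lies in $\h'$, so $\gamma^+$ takes the value $-2$ on it.
Hence the highest components of $E_i$ and $F_i$ have a nonzero bracket. Since
$[E_i,F_i]\in\h$, we get $\alpha^++\gamma^+=0$. In the same way
$\alpha^-+\gamma^-=0$. Therefore $\alpha^+=\alpha^-=-\gamma^+=-\gamma^-$. Call
this root $\beta_i$. Then $H_i=\beta_i^\vee$, and $\beta_j(\beta_i^\vee)=b_{ij}$.
For $i\ne j$ the map $\ad E_i:\g_{-\beta_j}\to\g_{\beta_i-\beta_j}$ is zero. By
$\mathfrak{sl}_2$-theory it is injective or surjective, so ($*$) holds (this last
step is as in~\cite{CRRRV}). This proves {\sc (ii)}.

Now let $\det B\ne0$, and let $\beta_1,\dots,\beta_n$ be a $\pi$-system of type
$B$. Then $\det A\ne 0$, and the $\beta_i$ and $\beta_i^\vee$ are bases of $\h^*$
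and $\h$. Choose $E_i\in\g_{\beta_i}$ with $[E_i,E_i^*]=\beta_i^\vee$. The
elements $E_i$ and $E_i^*$ satisfy the Chevalley relations for $B$. They generate
a $*$-invariant subalgebra containing $\h$. Any nonzero ideal of it meets $\h$
nontrivially, since together with a root vector $y\ne 0$ it contains
$[y,y^*]\ne0$. So this subalgebra is $\g(B)$ by~\cite[Prop.~1.4]{Kac}. (For
symmetrizable $A$ this construction is due to Morita and Naito~\cite{Mo,Na}.)

Two embeddings whose $\pi$-systems differ by $w\in W$ are conjugate by $\tilde w$
and an element of $\exp\ad\h$. Conversely, suppose that $g=b\tilde wb'$, with
$b,b'\in B_+$, conjugates an embedding with $\pi$-system $(\beta_i)$ to one with
$\pi$-system $(\beta'_i)$. Then
$b^{-1}(\beta_i')^{\vee}=\tilde wb'\beta_i^\vee$. Comparing $\h$-components, we
get $(\beta_i')^{\vee}=w\beta_i^\vee$, so $\beta_i'=w\beta_i$.
\end{proof}

In the setting of~\cite{T} we obtain the following

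\begin{corollary}
Let $A$ and $B$ be symmetrizable hyperbolic matrices of the same size $n\ge3$.
Every subalgebra of $\g(A)$ isomorphic to $\g(B)$ is regular. Hence it is one of
the subalgebras classified in~\cite{T}.
\end{corollary}

For example, none of $E_{11}$, $BE_{10}$, $CE_{10}$ is isomorphic to a subalgebra
of $E_{10}$. The first has too large a rank. The other two have non-symmetric
matrices, while the type of a $\pi$-system is symmetric whenever $A$ is.

\medskip
\noindent
{\bf Remark.\ }
Part {\sc (ii)} of Theorem~\ref{max} fails already for $m=n-1$. In $DE_{10}$, add
the Chevalley generators of the two vertices exchanged by the symmetry of the
diagram, and keep the other generators. This gives an embedding of $BE_9$. Its
matrix is not symmetric, so the embedding does not come from a $\pi$-system.

\begin{corollary}
Let $A$ be indecomposable of indefinite type with $\det A\ne0$. Then every nonzero
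endomorphism of the Lie algebra $\g(A)$ is an automorphism.
\end{corollary}

\begin{proof}
The algebra $\g$ is simple~\cite[Prop.~1.7]{Kac}, so a nonzero endomorphism $\phi$
is injective. By Theorem~\ref{max}, after composing with an element of $G$ we have
$\phi\h=\h$. Then $\phi\g_\alpha\subset\g_{\tau\alpha}$, where $\tau\in GL(\h^*)$
is defined by $(\tau\alpha)(\phi h)=\alpha(h)$. The proof of Theorem~\ref{max},
applied to $\phi^k$, shows that $\tau^k\alpha_i$ is a real root with coroot
$\phi^k\alpha_i^\vee$.

Take a positive imaginary root $\gamma$ with support $I$ which is negative on all
simple coroots~\cite[Th.~5.6]{Kac}. Then $\tau^k\gamma$ is an imaginary root,
since its double is a root. Choose $w_k\in\pm W$ so that
$\gamma_k=w_k\tau^k\gamma$ is positive and $-\gamma_k$ is dominant. We have
$\gamma_k(w_k\phi^k\alpha_i^\vee)=\gamma(\alpha_i^\vee)<0$, so the coroots
$w_k\phi^k\alpha_i^\vee$ are positive. They form a basis of $\h$, so their sum
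involves every simple coroot. Hence
$$|\gamma_k(\alpha_j^\vee)|\le\sum_i|\gamma(\alpha_i^\vee)|\qquad
\mbox{for all } j \mbox{ and } k.$$
Thus $\gamma_k$ takes finitely many values. So do the roots $w_k\tau^k\alpha_i$,
which are positive and bounded by $\gamma_k$. Therefore $w_k\tau^k=w_l\tau^l$ for
some $k>l$, and $\tau^{k-l}=\pm w$ with $w\in W$. The image of $\phi^{k-l}$
contains all $\g_{\pm w\alpha_i}$, and these generate $\g$.
\end{proof}

\end{document}
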